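\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jr}{\jb r}
\newcommand{\ju}{\jb u}
\newcommand{\jv}{\jb v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of pointwise decay]{A short proof of pointwise decay for waves on nonstationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Looi's theorem that weak local energy decay implies pointwise decay for waves on nonstationary backgrounds in $\R^{1+3}$, at a rate set by the spatial decay of the coefficients. The proof starts from boundedness and repeats a single improvement, valid in all of spacetime. Near the light cone we integrate by parts with the scaling vector field in the retarded integral. Near the origin we apply the local energy hypothesis to a cutoff of the solution. We obtain all the original decay rates, with slightly fewer assumptions on the coefficients. The weight on the initial data in the original statement is in general too small, even for the flat wave equation. We replace it by the smallest power weight for which these rates hold.
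\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Looi \cite{L}, which derives pointwise decay from weak local energy decay for the operator
\begin{equation}\label{P}
P\phi:=\pa_\alpha(g^{\alpha\beta}\pa_\beta\phi)+g^\omega\Delta_\omega\phi+\pa_\alpha(A^\alpha\phi)+B^\alpha\pa_\alpha\phi+V\phi
\end{equation}
on $[0,\infty)\times\R^3$. The coefficients are smooth real functions of $(t,x)$ and need not be small. Greek indices run from $0$ to $3$, and $\Delta_\omega$ is the Laplacian of the unit sphere. We write
\[
r:=|x|,\qquad u:=t-r,\qquad v:=t+r,\qquad \jr:=(1+r^2)^{1/2},\qquad \pa:=\nabla_{t,x}.
\]
For $R=1,2,4,\dots$ let $A_R:=\{R\le\jr<2R\}$. The local energy norms are
\begin{gather*}
\|\psi\|_{LE}:=\sup_R\|\jr^{-1/2}\psi\|_{L^2([0,\infty)\times A_R)},\qquad
\|f\|_{LE^*}:=\sum_R\|\jr^{1/2}f\|_{L^2([0,\infty)\times A_R)},\\
\|\psi\|_{LE^1}:=\|\pa\psi\|_{LE}+\|\jr^{-1}\psi\|_{LE}.
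\end{gather*}
The symbol $\pa^{\le k}\psi$ stands for the list of derivatives of order at most $k$. The norm of a list is the sum of the norms of its entries.

\begin{definition}[Weak local energy decay]\label{def:weak}
The operator $P$ satisfies weak local energy decay if there is $\chi\in C_c^\infty(\R^3)$ such that, for each $k\ge0$,
\begin{multline*}
\|(1-\chi)\pa\pa^{\le k}\psi\|_{LE}+\|\jr^{-1}\pa^{\le k}\psi\|_{LE}\\
\ls_k\|\pa\psi(0)\|_{H^k}+\|\pa^{\le k}f\|_{LE^*}+\|\chi\pa\pa^{\le k}f\|_{L^2L^2}
\end{multline*}
for solutions of $P\psi=f$ whose initial value tends to zero at spatial infinity.
\end{definition}

As in \cite{L}, this is a hypothesis on the inhomogeneous problem. It is imposed there for every starting time, but we need only the starting time $0$. Since $\jr\sim1$ on the support of $\chi$, the estimate of order $k+1$ gives
\begin{equation}\label{LED}
\|\pa^{\le k}\psi\|_{LE^1}\ls_k\|\pa\psi(0)\|_{H^{k+1}}+\|\pa^{\le k+2}P\psi\|_{LE^*}.
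\end{equation}
We use the hypothesis only in this form.

\begin{definition}[Vector fields and the classes $S^Z$]
Let $Z$ denote any of
\[
\pa_\alpha,\qquad \Omega_{ij}:=x_i\pa_j-x_j\pa_i,\qquad S:=t\pa_t+r\pa_r.
\]
If $Z^J$ is a product of $|J|$ such fields, put $\psi_J:=Z^J\psi$ and $\psi_{\le m}:=(\psi_J)_{|J|\le m}$. A function $c$ belongs to $S^Z(W)$ if $|c_J|\ls_JW$ for all $J$. For $S^Z_{\rm int}(W)$ and $S^Z_{\rm cone}(W)$ these bounds are required only in $\{r<t/2\}$ and $\{t/2\le r\le3t/2\}$ respectively. The spherically symmetric members of $S^Z(W)$ form $S^Z_{\rm radial}(W)$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $g$ be a Lorentzian metric for which the level sets of $t$ are spacelike, and put $h:=(g^{\alpha\beta})-\operatorname{diag}(-1,1,1,1)$. Assume that $P$ satisfies weak local energy decay. Let $\sigma,\delta,\delta',\eta>0$, and consider the following two cases.
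\begin{enumerate}
\item The coefficients satisfy
\begin{gather*}
h,A,B\in S^Z(\jr^{-1-\sigma}),\qquad V\in S^Z(\jr^{-2-\delta}),\qquad g^\omega\in S^Z_{\rm radial}(\jr^{-2-\delta'}),\\
\pa_tA\in S^Z(\jv\ju^{-1}\jr^{-2-\sigma}),\qquad \pa_tB\in S^Z(\jr^{-2-\sigma}),\\
\pa A\in S^Z_{\rm int}(\jr^{-2-\eta})\cap S^Z_{\rm cone}(\jr^{-2-\eta}).
\end{gather*}
In this case put $\kappa:=\min(\sigma,\delta,\delta')$.
\item In addition to these conditions,
\[
\pa_th,A,B\in S^Z(\jr^{-2-\sigma}),\qquad \pa_tB\in S^Z(\jr^{-3-\sigma}).
\]
In this case put $\kappa:=\min(1+\sigma,\delta,\delta')$.
\end{enumerate}
In either case, let $0<p\le1+\kappa$. For each $m\ge0$ there is $N$ such that every solution of $P\phi=0$ with $\phi(0)\in L^2(\R^3)$ and
\[
\cE_N:=\|\jr^{\frac12+p}\,\pa\phi_{\le N}(0)\|_{L^2(\R^3)}<\infty
\]
satisfies, throughout $[0,\infty)\times\R^3$,
\begin{align}
|\phi_{\le m}|&\ls\frac{\cE_N}{\jv\ju^{p}},&
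|\pa\phi_{\le m}|&\ls\frac{\cE_N}{\jr\ju^{p+1}},\label{main1}\\
|\pa_t\phi_{\le m}|&\ls\frac{\cE_N}{\jv\ju^{p+1}},&
|\pa^2\phi_{\le m}|&\ls\frac{\jv\,\cE_N}{\jr^2\ju^{p+2}}.\label{main2}
\end{align}
\end{theorem}

The endpoint $p=1+\kappa$ gives exactly the decay rates in both parts of the main theorem of \cite{L}. Part (2) of that theorem also places conditions on $\pa_t^2h$ and $\pa_tA$, which we do not need. There is one further difference, and it cannot be avoided.

\begin{remark}[The weight on the initial data]
In the arXiv version of \cite{L}, the endpoint rates are stated with the data norm corresponding to $p=\kappa$ in part (1), and to $p=1+\min(\sigma,\delta,\delta')$ in part (2). In part (2) with $\sigma\ge\min(\delta,\delta')$ this is our endpoint norm. In every other case it has $p<1+\kappa$, and the inequality as printed is false.

To see this, take $P=\Box:=-\pa_t^2+\Delta$, which satisfies all the hypotheses for any $\sigma,\delta,\delta'$. Take the data $(\jr^{-\lambda},0)$ with
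\[
\max(3/2,\,1+p)<\lambda<2+\kappa .
\]
Then $\phi(0)\in L^2$ and $|\pa\phi_{\le N}(0)|\ls\jr^{-\lambda-1}$, so $\cE_N<\infty$ for all $N$. However, $\phi$ is not bounded by any multiple of $\jv^{-1}\ju^{-1-\kappa}$. The bound fails at $t=0$, and also on the axis, where
\[
\phi(t,0)=\pa_t(t\jb t^{-\lambda})=(1-\lambda+o(1))\,t^{-\lambda}.
\]
Hence $\jr^{3/2+\kappa}$ is the smallest power weight that gives the rates of \cite{L}. Since we allow every $p\in(0,1+\kappa]$, Theorem \ref{thm:main} also gives valid estimates for the smaller weights printed there.
\end{remark}

\subsection{Local energy decay estimates}
Estimates of this kind go back to Morawetz \cite{M}. In the norms above, they are proved in \cite{MT} for $\Box$ and its small perturbations, and are studied in \cite{MST} for large nontrapping perturbations. The weak form, which allows a loss of derivatives at trapped rays, is that of Tataru \cite{T} and Metcalfe, Tataru and Tohaneanu \cite{MTT}.

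\subsection{Pointwise decay}
Price \cite{Pr} predicted the local rate $t^{-3}$ on the Schwarzschild spacetime. This rate was deduced from local energy decay in \cite{T} for stationary backgrounds and in \cite{MTT} for nonstationary ones. Hintz \cite{H1} found the leading term in the stationary case. Morgan and Wunsch \cite{MW} treated stationary metrics that approach the flat metric at a nonintegral rate. Luk and Oh \cite{LO} determine late time tails on dynamical backgrounds whose coefficients have expansions at null infinity, and recover integral rates of \cite{L} in that setting. A general microlocal theory is developed in \cite{H2,H3}. We know of no proof under the hypotheses of Theorem \ref{thm:main} other than the argument of \cite{L}.

The closest works are \cite{MTT} and \cite{L}, and we keep their strategy. It alternates between the flat fundamental solution, whose positivity was exploited by John \cite{J}, and a local energy estimate in the interior. The use of divergence structure near the cone also comes from these two papers, as does the substance of Sections \ref{sec:comm} and \ref{sec:init}. We prove everything that we take from them.

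\subsection{The main ideas of the proof}
The simplification comes from four changes.

\emph{Derivatives.} A derivative of the solution gains a factor $\min(\jr,\ju)^{-1}$. In \cite{MTT,L,L2,LT} this is proved by localised $L^2$ estimates and Sobolev embeddings on several families of dyadic regions. We obtain it from the mean value theorem on one null segment. The accompanying bound for second derivatives is a form of the Klainerman--Sideris inequality \cite{KS}.

\emph{The interior.} The fundamental solution produces a factor $\jr^{-1}$ where $\jv^{-1}$ is wanted. In \cite[Proposition 3.14]{MTT} and \cite[Section 8]{L}, the conversion uses a second, weighted multiplier estimate and bounds for energies on time slices. We cut the solution off in time as well as in space. The commutator can then be inserted directly into the assumed local energy estimate.

\emph{The cone.} Close to $\{r=t\}$, the field $S$ is transversal to the backward light cone of an interior observation point. Derivatives of the retarded kernel can therefore be exchanged for powers of $S$, each with a gain of $u^{-1}$. This treats first and second order divergences together, and replaces the computations with Lorentz boosts in \cite[Section 10]{L}. A related principle, that control of $S$ makes the wave equation elliptic inside the light cone, is used in \cite{MTT} and by Klainerman and Wang \cite{KW}.

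\emph{The iteration.} We use the single family of bounds $\jv^{-1}\max(\ju^{-a},\jv^{-a})$ and increase $a$ in equal steps. Boundedness is enough to start, so no Hardy inequality at the cone is needed. One induction, with no logarithmic cases, replaces the three iterations in \cite[Sections 7, 9 and 10]{L}.

\subsection{Summary of sections}
Section \ref{sec:not} fixes notation. Sections \ref{sec:comm} and \ref{sec:init} turn \eqref{LED} into a pointwise estimate. Section \ref{sec:der} proves the gain for derivatives. Section \ref{sec:setup} sets up the iteration, Section \ref{sec:int} treats the interior, and Section \ref{sec:cone} treats the cone. Section \ref{sec:upper} completes the proof.

\section{Notation and conventions}\label{sec:not}

From now on $\phi$ is a solution as in Theorem \ref{thm:main}, which we may take to be real. Fix $\eps$ with
\begin{equation}\label{eps}
0<2\eps<\min(1,\sigma,\delta,\delta',\eta),\qquad p/\eps\notin\mathbb Z.
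\end{equation}
In particular $2\eps<\kappa$. Implicit constants may depend on $P$, on the exponents and on the number of vector fields, but not on $\phi$ or the point considered. We write $X\sim Y$ if $X\ls Y\ls X$. Since $\max(r,|u|)\sim v$, we have
\[
\mu:=\min(\jr,\ju)\sim\frac{\jr\ju}{\jv}.
\]

\begin{definition}
Let $f$ be an expression linear in $\phi$. We write $f=\cO(W)$ if for every $m$ there is $N$ such that $|f_{\le m}|\ls W\cE_N$.
\end{definition}

This notation absorbs any finite loss of vector fields. The proof has finitely many steps, so for a given $m$ it uses finitely many derivatives of $\phi$. These are continuous when $N$ is large, by \eqref{LED} and Sobolev embedding. From Section \ref{sec:der} on, we omit the factor $\cE_N$ in bounds for $\phi$.

If $f=\cO(W)$ and $c\in S^Z(W')$, then $Zf=\cO(W)$ and $cf=\cO(WW')$. We also use the relations
\begin{equation}\label{flatcomm}
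\begin{gathered}
{}[Z,\pa_\alpha]\in\operatorname{span}\{\pa_0,\dots,\pa_3\},\qquad [Z,\pa_t]\in\operatorname{span}\{\pa_t\},\qquad[S,\Omega]=0,\\
[\Box,\pa]=[\Box,\Omega]=0,\qquad \Box S=(S+2)\Box,\qquad \Delta_\omega=\sum_{i<j}\Omega_{ij}^2 .
\end{gathered}
\end{equation}
They show, for instance, that $|(\pa\phi)_{\le m}|\sim|\pa\phi_{\le m}|$, and likewise for $\pa_t$, $\pa^2$ and $\Box$.

\section{Commuting with vector fields}\label{sec:comm}

In the region $r\ge\max(1,t/2)$ we have
\[
\pa_j=-\frac{tx_j}{r^2}\,\pa_t+\frac{x_j}{r^2}\,S+\sum_i\frac{x_i}{r^2}\,\Omega_{ij}.
\]
There the first coefficient obeys $S^Z(1)$ bounds and the others obey $S^Z(\jr^{-1})$ bounds. Hence, on any subset of $\{r\ge t/2\}$,
\begin{equation}\label{ttox}
c\in S^Z(\jr^{-d}),\quad \pa_tc\in S^Z(\jr^{-d-1})\quad\Longrightarrow\quad\pa c\in S^Z(\jr^{-d-1}),
\end{equation}
the case $r\le1$ being trivial. Apply this to $A$ in $\{r\ge3t/2\}$, where $\ju\sim\jv$. Together with the hypothesis on $\pa A$, it gives $\pa A\in S^Z(\jr^{-2-2\eps})$ everywhere.

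Let $\cC$ be the class of operators
\[
c^{\alpha\beta}\pa_\alpha\pa_\beta+c^\alpha\pa_\alpha+c,\qquad c^{\alpha\beta},c^\alpha\in S^Z(\jr^{-1-2\eps}),\quad c\in S^Z(\jr^{-2-2\eps}).
\]
Expanding \eqref{P}, we obtain
\begin{equation}\label{PQ}
P=\Box+g^\omega\Delta_\omega+Q,\qquad Q\in\cC.
\end{equation}
By \eqref{flatcomm}, $[Z,\cC]\subset\cC$. Since $\sum_RR^{-2\eps}<\infty$, every $Q'\in\cC$ satisfies
\begin{equation}\label{Qmap}
\|\pa^{\le k}Q'\psi\|_{LE^*}\ls\|\pa^{\le k+1}\psi\|_{LE^1}.
\end{equation}

\begin{proposition}[Local energy decay for vector fields]\label{prop:vf}
For each $m$ there is $n$ such that
\begin{equation}\label{vf}
\|\psi_{\le m}\|_{LE^1}\ls\|\pa\psi_{\le n}(0)\|_{L^2}+\|(P\psi)_{\le n}\|_{LE^*}
\end{equation}
whenever $\psi_{\le n}(0)$ tends to zero at spatial infinity.
\end{proposition}

\begin{proof}
Order the pairs $(l,|I|)$ lexicographically. Rotations commute with $\Box$, and also with $g^\omega\Delta_\omega$ because $g^\omega$ is radial. Moving $\Omega^I(S+2)^l$ through \eqref{PQ} therefore gives
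\[
P\,\Omega^IS^l\psi=\Omega^I(S+2)^lP\psi+\sum Q'\,\Omega^{I'}S^{l'}\psi ,
\]
where the sum is finite, $Q'\in\cC$, and $(l',|I'|)<(l,|I|)$. Here the terms arising from $g^\omega\Delta_\omega$ have $l'<l$. In them $Q'$ is multiplication by an element of $S^Z(\jr^{-2-\delta'})$, and $\Delta_\omega$ is included in $\Omega^{I'}$.

By \eqref{LED} and \eqref{Qmap}, $\|\pa^{\le k}\Omega^IS^l\psi\|_{LE^1}$ is bounded by the right side of \eqref{vf}, for some $n$, plus $\sum\|\pa^{\le k+3}\Omega^{I'}S^{l'}\psi\|_{LE^1}$. The lexicographic order is a well-ordering, so induction on $(l,|I|)$, for all $k$ at once, finishes the proof.
\end{proof}

\section{Initial $L^\infty$ estimates}\label{sec:init}

At each fixed time,
\begin{equation}\label{sob}
\|f\|_{L^\infty(A_R)}\ls R^{-3/2}\|f_{\le2}\|_{L^2(A_R)}+R^{-1/2}\|\pa_rf_{\le2}\|_{L^2(A_R)}.
\end{equation}
For $R=1$ this follows from $H^2\subset L^\infty$ on a ball. For $R\ge2$ it follows from $H^2(\mathbb S^2)\subset L^\infty$ and the one-dimensional Sobolev inequality in $r/R$.

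\begin{lemma}[The initial data]\label{lem:data}
For each $m$,
\[
|\phi_{\le m}(0,x)|+\jr|\pa\phi_{\le m}(0,x)|\ls\jr^{-1-p}\,\cE_{m+3}.
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $S=r\pa_r$, so the right side of \eqref{sob} is $\ls R^{-3/2}\|f_{\le3}\|_{L^2(A_R)}$. Taking $f=\pa\phi_J$ gives the bound for $\pa\phi_{\le m}$. It follows that $\phi(0)$ has a limit along each ray. Since $\phi(0)\in L^2$, the limit is zero on almost every ray, and integration from infinity gives the bound for $\phi(0)$. For $|J|\ge1$, use $|\phi_J(0)|\ls\jr|\pa\phi_{\le|J|-1}(0)|$.
\end{proof}

\begin{proposition}\label{prop:point}
For each $m$ there is $n$ such that, for $\psi$ as in Proposition \ref{prop:vf},
\begin{equation}\label{point}
\jb t^{1/2}|\psi_{\le m}(t,x)|\ls\|\pa\psi_{\le n}(0)\|_{L^2}+\|(P\psi)_{\le n}\|_{LE^*}.
\end{equation}
In particular, $\phi=\cO(1)$.
\end{proposition}

\begin{proof}
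By \eqref{sob}, $\|f\|_{L^2_tL^\infty(A_R)}\ls\|f_{\le2}\|_{LE^1}$ uniformly in $R$. The points $\tau x$ with $1\le\tau\le2$ lie in at most two of the sets $A_R$. Hence, for $t\ge1$,
\[
|f(t,x)|^2\ls\int_1^2(|f|^2+|Sf|^2)(\tau t,\tau x)\,d\tau\ls t^{-1}\|f_{\le3}\|_{LE^1}^2 .
\]
For $t\le1$, the same argument with $\pa_t$ on the segment $[t,t+1]\times\{x\}$ gives $|f(t,x)|\ls\|f_{\le3}\|_{LE^1}$. Now take $f=\psi_J$ and apply Proposition \ref{prop:vf}. Lemma \ref{lem:data} allows the choice $\psi=\phi$.
\end{proof}

\section{Derivative estimates in $L^\infty$}\label{sec:der}

Given $(t,x)$ with $r,|u|\ge1$, consider the incoming null segment
\[
\ell:=\{(t+\tau,\;x-\tau x/r):0\le\tau\le\mu/8\}.
\]
Along $\ell$, both $v$ and the angular variable are constant, while $r$, $|u|$ and $\mu$ change by bounded factors.

\begin{lemma}\label{lem:der}
Let $w$ be a real $C^2$ function, and put $M:=\sup_\ell\,(\mu^{-1}|w_{\le2}|+r|\Box w|)$. Then at $(t,x)$,
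\[
|\pa w|\ls M,\qquad \mu|\pa^2w|\ls|\pa w_{\le1}|+M.
\]
\end{lemma}

\begin{proof}
In the coordinates $(u,v,\omega)$ we have $S=u\pa_u+v\pa_v$. Put
\[
\Psi:=rw,\qquad G:=\pa_u\pa_v\Psi=\tfrac14(r^{-1}\Delta_\omega w-r\Box w).
\]
On $\ell$ we have $|G|\ls M$ and $|\Psi|+|S\Psi|\ls r\mu M$.

By the mean value theorem, $|\pa_u\Psi|\ls rM$ at some point of $\ell$. At that point,
\[
|v\pa_v\Psi|=|S\Psi-u\pa_u\Psi|\ls r|u|M .
\]
Since $\pa_u(v\pa_v\Psi)=vG$, the variation of $v\pa_v\Psi$ along $\ell$ is $\ls\mu vM\sim r|u|M$. So the last display holds on all of $\ell$, and therefore $|\pa_u\Psi|+|\pa_v\Psi|\ls rM$ at $(t,x)$. This bounds $\pa_tw$ and $\pa_rw$. The angular part of $\pa w$ is $\ls r^{-1}|\Omega w|\ls M$.

For the second estimate, use the identities
\[
u\pa_u^2\Psi=\pa_u(S-1)\Psi-vG,\qquad v\pa_v^2\Psi=\pa_v(S-1)\Psi-uG,\qquad (S-1)\Psi=rSw .
\]
They show that every second derivative of $\Psi$ in $(u,v)$ is
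\[
\ls|u|^{-1}\big(r|\pa w_{\le1}|+vM\big)\ls r\mu^{-1}\big(|\pa w_{\le1}|+M\big).
\]
Dividing by $r$ bounds the second derivatives of $w$ in $(t,r)$. The components of $\pa^2w$ with an angular direction are $\ls r^{-1}|\Omega\pa w|\ls\mu^{-1}|\pa w_{\le1}|$.
\end{proof}

\begin{proposition}\label{prop:der}
Let $W$ be a product of real powers of $\jr$, $\ju$ and $\jv$. If $\phi=\cO(W)$, then
\begin{gather*}
\pa\phi=\cO(\mu^{-1}W),\qquad \pa^2\phi=\cO(\mu^{-2}W),\qquad \pa_t\phi=\cO(\ju^{-1}W),\\
\Box\phi=\cO(\jr^{-1-2\eps}\mu^{-1}W).
\end{gather*}
\end{proposition}

\begin{proof}
Where $\min(r,|u|)\le1$ we have $\mu\sim1$, and the first two bounds hold because $\pa$ is among the fields $Z$. Elsewhere we may use Lemma \ref{lem:der}, noting that $W$ changes by a bounded factor along $\ell$.

Suppose that $\pa\phi=\cO(\mu^{-\theta}W)$ for some $\theta\in[0,1]$. This is true for $\theta=0$. Then $\pa^2\phi$ obeys the same bound, and \eqref{PQ} gives
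\[
\Box\phi=\cO(\jr^{-1-2\eps}\mu^{-\theta}W).
\]
Lemma \ref{lem:der}, applied to each $\phi_J$, improves $\theta$ to $\min(1,\theta+2\eps)$. After finitely many steps $\theta=1$. This proves the bounds for $\pa\phi$ and $\Box\phi$, and the second estimate of the lemma gives the bound for $\pa^2\phi$.

If $r\ge t/2$ or $t\le1$, then $\mu\sim\ju$, so the bound for $\pa_t\phi$ is already proved. Otherwise $\mu\sim\jr$ and $t\sim\ju$, and it follows from $t\pa_t\phi_J=S\phi_J-r\pa_r\phi_J$.
\end{proof}

\section{Setup for the iteration}\label{sec:setup}

\begin{definition}
For $a\in\R$ and $|u|\le v$, let
\[
W_a(u,v):=\max(\ju^{-a},\jv^{-a})=\begin{cases}\ju^{-a},&a\ge0,\\ \jv^{-a},&a<0.\end{cases}
\]
\end{definition}

If $a+\eps\ne0$, direct integration gives
\begin{equation}\label{Ia}
I_a:=\int_{|u|}^v\jb{v'}^{-1-\eps}\,W_a(u,v')\,dv'\ls W_{a+\eps}(u,v).
\end{equation}

We next recall the one-dimensional reduction. Fix an observation point $(t,x)$. Denote the source point by $(s,y)$, and put $\rho:=|y|$, $u':=s-\rho$ and $v':=s+\rho$. The solution of $-\Box w=F$ with zero data takes at $(t,x)$ the value
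\[
K[F]:=\frac1{2\pi}\iint_{0\le s<t}\delta_0\big((t-s)^2-|x-y|^2\big)F(s,y)\,ds\,dy,
\]
where $\delta_0$ is the Dirac mass. The kernel is positive, and for a radial source $rw$ solves a wave equation in one space dimension. So if $|F|\le H(u',v')$ on the backward light cone of $(t,x)$, d'Alembert's formula gives
\begin{equation}\label{1d}
r|K[F]|\le\frac14\iint_D\rho H\,du'\,dv',\qquad D:=\{|u|\le v'\le v,\ -v'\le u'\le u\}.
\end{equation}

Finally, we write the equation in divergence form. This is the only place where the two cases of Theorem \ref{thm:main} are treated differently.

\begin{lemma}\label{lem:div}
Put $d_j:=\max(2+\kappa-j,\,1+2\eps)$. If $\phi=\cO(W)$, then for each $J$,
\[
\Box\phi_J=\sum_{|\gamma|\le2}\pa^\gamma F_\gamma,\qquad F_\gamma=\cO(\jr^{-d_{|\gamma|}}W)\quad\text{in }\{t/2\le r\le3t/2\}.
\]
\end{lemma}

\begin{proof}
By \eqref{flatcomm}, it suffices to treat $J=0$. We have
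\[
-\Box\phi=\pa_\alpha\big(h^{\alpha\beta}\pa_\beta\phi+(A^\alpha+B^\alpha)\phi\big)+\big(V-(\pa_\alpha B^\alpha)+g^\omega\Delta_\omega\big)\phi .
\]
In both cases \eqref{ttox} gives $\pa B\in S^Z_{\rm cone}(\jr^{-2-\kappa})$. Thus the last term is $\cO(\jr^{-d_0}W)$ in the stated region. In case (1) we have $d_1\le1+\sigma$, and the formula is already of the required form. In case (2) we substitute
\[
\pa_\alpha(h^{\alpha\beta}\pa_\beta\phi)=\pa_\alpha\pa_\beta(h^{\alpha\beta}\phi)-\pa_\alpha\big((\pa_\beta h^{\alpha\beta})\phi\big).
\]
Here $\pa h\in S^Z_{\rm cone}(\jr^{-2-\sigma})$ by \eqref{ttox}, and $A,B$ lie in the same class. Since $d_1\le2+\sigma$ and $d_2\le1+\sigma$, the claim follows.
\end{proof}

\section{Converting $r$ decay to $t+r$ decay}\label{sec:int}

\begin{proposition}\label{prop:int}
Let $b\in\R$. If $\phi=\cO(\jr^{-1}W_b)$, then $\phi=\cO(\jv^{-1}W_b)$.
\end{proposition}

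\begin{proof}
We need only consider points $(T,x)$ with $T\ge1$ and $r\le T/2$, since $\jr\sim\jv$ elsewhere. Let
\[
\zeta(t,x):=\zeta_1(t/T)\,\zeta_2(r/T),
\]
where $\zeta_1\in C_c^\infty((7/8,9/8))$ equals $1$ near $1$, and $\zeta_2\in C_c^\infty((-3/4,3/4))$ equals $1$ near $[-1/2,1/2]$. Uniformly in $T$, we have $\pa^j\zeta\in S^Z(T^{-j})$. Moreover, $r\sim T$ on the support of $\nabla_x\zeta$.

On the support of $\zeta$ we have $\ju\sim\jv\sim T$. There, by Proposition \ref{prop:der},
\[
\phi=\cO(T^{-b}\jr^{-1}),\qquad \pa_t\phi=\cO(T^{-b-1}\jr^{-1}),\qquad \nabla_x\phi=\cO(T^{-b}\jr^{-2}).
\]
The radial function $\zeta$ commutes with $\Delta_\omega$, and $[Q,\zeta]$ is a first order operator with coefficients in $S^Z(T^{-1}\jr^{-1-2\eps})$. Hence
\begin{align*}
P(\zeta\phi)&=(\Box\zeta)\phi-2\pa_t\zeta\,\pa_t\phi+2\nabla_x\zeta\cdot\nabla_x\phi+[Q,\zeta]\phi\\
&=\cO\big(T^{-b-2}\jr^{-1}+T^{-b-1}\jr^{-2-2\eps}\big).
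\end{align*}
This function is supported where $t\sim T$ and $r\le T$. So for every $n$,
\[
\|(P(\zeta\phi))_{\le n}\|_{LE^*}\ls\sum_{R\ls T}T^{1/2}R^2\big(T^{-b-2}R^{-1}+T^{-b-1}R^{-2-2\eps}\big)\ls T^{-b-1/2}.
\]
The function $\zeta\phi$ vanishes near $t=0$ and equals $\phi$ near $(T,x)$. Thus \eqref{point} gives $|\phi_{\le m}(T,x)|\ls T^{-b-1}$.
\end{proof}

\section{Cone bounds}\label{sec:cone}

Fix an observation point $(t,x)$ with $u\ge1$. In this section all vector fields act on the source point $(s,y)$. Choose $\xi_0\in C_c^\infty((-1/8,1/8))$ with $\xi_0=1$ on $[-1/16,1/16]$, and put
\[
\xi(s,y):=\xi_0(u'/u).
\]
Let $\Gamma$ be the part of the backward light cone of $(t,x)$ on which $|u'|\le u/8$. On $\Gamma$ we have $u\le v'\le v$, and therefore
\begin{equation}\label{Gamma}
s\sim\rho\sim v'\ge u,\qquad 7/9\le\rho/s\le9/7 .
\end{equation}
Thus $\Gamma$ is compact and avoids $\{s=0\}$ and $\{y=0\}$. It also avoids the vertex, where $u'=u$.

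\begin{lemma}\label{lem:cone}
For $|\gamma|\le2$ and $F\in C^2$, uniformly in $(t,x)$,
\[
|K[\xi\,\pa^\gamma F]|\ls u^{-|\gamma|}\,K\big[\mathbf 1_{\{|u'|\le u/8\}}|F_{\le2}|\big].
\]
\end{lemma}

\begin{proof}
Put
\[
q(s,y):=\frac{(t-s)^2-|x-y|^2}{uv}=1-\frac{2(ts-x\cdot y)}{uv}+\frac{u'v'}{uv},
\]
so that the kernel of $K$ is $(2\pi uv)^{-1}\delta_0(q)$. The last two terms are homogeneous of degrees one and two in $(s,y)$. Hence
\begin{equation}\label{Sq}
Sq=q-1+\frac{u'v'}{uv}.
\end{equation}
On $\Gamma$ we have $q=0$ and $|u'v'|\le uv/8$, so $|Sq|\ge7/8$.

Call a smooth function $c$ near $\Gamma$ \emph{tame} if $|S^kc|\ls_k1$ on $\Gamma$ for all $k\ge0$, uniformly in $(t,x)$. Tame functions form an algebra that is closed under $S$. It contains the following functions.
\begin{itemize}
\item $Sq$ and $1/Sq$. This follows from \eqref{Sq} and $S(u'v')=2u'v'$.
\item $u\,\pa q$ and $u^2\pa^2q$. Indeed, $uv\,\pa q$ is linear in $(t,x,s,y)$, all of which are $\ls v$ on $\Gamma$, and $uv\,\pa^2q$ is constant.
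\item $u^j\pa^j\xi$ for $j\le2$. Indeed, $S^k\xi$ is again a fixed test function of $u'/u$, and $|\pa^iu'|\ls\rho^{1-i}\ls u^{1-i}$ on $\Gamma$ for $i=1,2$.
\end{itemize}
By the product and chain rules,
\[
\pa^\gamma\big(\xi\,\delta_0(q)\big)=u^{-|\gamma|}\sum_{j\le|\gamma|}c_j\,\delta_0^{(j)}(q),
\]
with tame $c_j$ supported in $\operatorname{supp}\xi$. Near $\Gamma$ we have $\delta_0^{(j+1)}(q)=(Sq)^{-1}S\big(\delta_0^{(j)}(q)\big)$. The transpose of $(Sq)^{-1}S$ is the operator $Lf:=-(S+4)(f/Sq)$. In $\{s<t\}$ the distributions being integrated are supported in $\Gamma$, so integration by parts produces no boundary terms. It gives
\[
K[\xi\,\pa^\gamma F]=(-u)^{-|\gamma|}\sum_{j\le|\gamma|}K\big[L^j(c_jF)\big].
\]
Finally, $|L^j(c_jF)|\ls|F_{\le2}|$ on $\Gamma$, and the kernel of $K$ is positive.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:step}
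Suppose that $a+\eps\le p$ and $a+\eps\ne0$. If $\phi=\cO(\jv^{-1}W_a)$, then $\phi=\cO(\jr^{-1}W_{a+\eps})$.
\end{proposition}

\begin{proof}
For $r\le1$ we have $\ju\sim\jv$, and the conclusion follows from the hypothesis because $\eps<1$. Fix $J$ and a point $(t,x)$ with $r\ge1$ and $t>0$. Take $\xi$ as in Section \ref{sec:cone} if $u\ge1$, and put $\xi:=0$ if $u<1$. Then
\begin{equation}\label{split}
\phi_J(t,x)=w(t,x)-K[(1-\xi)\Box\phi_J]-K[\xi\,\Box\phi_J],
\end{equation}
where $w$ is the free wave with the same Cauchy data as $\phi_J$. We show that each term is $\ls r^{-1}W_{a+\eps}(u,v)$.

\smallskip
\emph{The free wave.} This estimate is classical; see \cite{As}. The mean of a radial function $f$ over the sphere $|y-x|=t$ is $(2rt)^{-1}\int_{|u|}^v\rho f(\rho)\,d\rho$. By Kirchhoff's formula, Lemma \ref{lem:data} and $v-|u|\le2t$,
\[
r|w(t,x)|\ls\frac1t\int_{|u|}^v\big(\jb\rho^{-p}+t\jb\rho^{-1-p}\big)\,d\rho\ls\ju^{-p}\le W_{a+\eps}(u,v).
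\]

\smallskip
\emph{The source away from the cone.} By Proposition \ref{prop:der}, we may apply \eqref{1d} to the second term of \eqref{split} with
\[
\rho H\ls|1-\xi|\,\frac{\jb\rho^{-2\eps}}{\min(\jb\rho,\jb{u'})}\,\frac{W_a(u',v')}{\jb{v'}} .
\]
We divide $D$ into two parts.

In the part where $u'\ge v'/2$, we have $u/2\le u'\le u\le v'\le2u$ and $\rho\le u/2$. For fixed $\rho$, the variable $v'=u'+2\rho$ lies in $[u,u+2\rho]$. The contribution of this part is therefore
\[
\ls\ju^{-1-a}\int_0^{|u|}\rho\,\jb\rho^{-1-2\eps}\,d\rho\ls\ju^{-a-2\eps}\le W_{a+\eps}(u,v).
\]

In the part where $u'\le v'/2$, we have $|u'|\le v'\sim\rho$. We also have $\jb{u'}\gtrsim\ju$ wherever $\xi\ne1$. For $u\ge1$ this follows from the choice of $\xi$, and for $u<1$ it follows from $u'\le u$. Hence $W_a(u',v')\ls W_a(u,v')$, and the contribution is
\[
\ls\int_{|u|}^v\jb{v'}^{-1-2\eps}\,W_a(u,v')\int_{-v'}^{v'}\frac{du'}{\jb{u'}}\,dv'\ls I_a .
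\]
By \eqref{Ia}, this is $\ls W_{a+\eps}(u,v)$.

\smallskip
\emph{The source near the cone.} Here $u\ge1$. By \eqref{Gamma}, the bounds of Lemma \ref{lem:div} hold on $\Gamma$, and $\rho\sim v'$ there. Lemma \ref{lem:cone} and \eqref{1d} give
\[
r|K[\xi\,\Box\phi_J]|\ls\sum_{j=0}^2\int_u^v\int_{|u'|\le u/8}u^{-j}(v')^{-d_j}\,W_a(u',v')\,du'\,dv' .
\]
Put $\theta:=1+\kappa-\eps$. Then $\theta>1$ and $a\le p-\eps\le\theta$. Recall that $d_j\ge1+\eps$ and $j+d_j\ge2+\kappa$. For $|u'|\le u\le v'$ we therefore have
\[
u^{-j}(v')^{-d_j}\le u^{-\theta}(v')^{-1-\eps},\qquad
W_a(u',v')\le\frac{\ju^\theta}{\jb{u'}^\theta}\,W_a(u,v').
\]
Since $\jb{u'}^{-\theta}$ is integrable, $r|K[\xi\,\Box\phi_J]|\ls I_a\ls W_{a+\eps}(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an integer $k$ with $p-k\eps\le-1$. By Proposition \ref{prop:point} we have $\phi=\cO(1)$, and hence $\phi=\cO(\jv^{-1}W_{p-k\eps})$. Propositions \ref{prop:step} and \ref{prop:int} give
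\[
\phi=\cO(\jv^{-1}W_a)\ \Longrightarrow\ \phi=\cO(\jr^{-1}W_{a+\eps})\ \Longrightarrow\ \phi=\cO(\jv^{-1}W_{a+\eps})
\]
for $a=p-k\eps,\dots,p-\eps$. The condition $a+\eps\ne0$ holds at each step by \eqref{eps}. After $k$ steps,
\[
\phi=\cO(\jv^{-1}\ju^{-p}).
\]
This is the first estimate in \eqref{main1}. The other three estimates in \eqref{main1} and \eqref{main2} follow from Proposition \ref{prop:der} and $\mu\sim\jr\ju/\jv$.
\end{proof}

\end{document}
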